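\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\Amax}{A^{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent{\LARGE\bf Group classification of Schr\"odinger Equations\\
with Potentials and Power Nonlinearities\\ in Arbitrary Space Dimension\par}

{\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We solve the group classification problem for the equations
$i\psi_t+\Delta\psi+\delta|\psi|^\gamma\psi+V(t,x)\psi=0$
with a smooth complex-valued potential $V$ and any number $n$ of space variables.
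Near generic points the potentials and their maximal Lie invariance algebras are reduced to four normal forms.
These are built from a subalgebra of $\so(n)$, a linear system of ordinary differential equations
and several functions of time.
A necessary and sufficient condition singles out the data that give maximal algebras.
As applications, we find a gap in the possible dimensions of these algebras
and write out the list for $n=3$.
}\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Nonlinear Schr\"odinger equations with an external potential describe trapped Bose--Einstein condensates,
beams in inhomogeneous optical media and waves in plasma.
The imaginary part of the potential accounts for gain and loss.
Lie symmetries of such equations are a source of exact solutions,
and point transformations between them carry results from one potential to another.

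The symmetry analysis of linear Schr\"odinger equations goes back to U.~Niederer~\cite{Niederer} and C.P.~Boyer~\cite{Boyer}.
Boyer's list of real stationary potentials in dimensions two and three was later amended by A.G.~Nikitin~\cite{Nikitin}.
Time-dependent complex potentials in the linear equation were classified for one~\cite{KBP} and two~\cite{KPP} space variables.
Nonlinear equations without a potential were treated in all dimensions in~\cite{NP}.

For a power nonlinearity with an arbitrary potential,
R.O.~Popovych, N.M.~Ivanova and H.~Eshraghi~\cite{PIE} obtained the complete classification for $n=1$
and proposed to extend it to small values of~$n$.
The cubic case with $n=2$ was settled in~\cite{PKE}.
The closest work to ours is that of C.~Kurujyibwami and R.O.~Popovych~\cite{KP}.
For every $n$ they found the admissible transformations, the determining equations
and the bound $n(n+3)/2+4$ for the dimension of the invariance algebra.
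They completed the classification for $n=2$ and all modular nonlinearities,
and they remarked that its complexity grows exponentially with~$n$.
A study of the case $n=3$ was announced in a conference abstract by J.~de~D.~Maniraguha and R.O.~Popovych~\cite{MP}.
We have not seen a detailed account of it and claim no priority for that case.
We know of no classification for any $n\ge4$.

In this paper we classify, for all $n\ge1$ at once, the equations
\begin{equation}\label{schr}
i\psi_t+\Delta\psi+\delta|\psi|^\gamma\psi+V(t,x)\psi=0,\qquad x\in\RR^n.
\end{equation}
The constants $\gamma\in\RR\setminus\{0\}$ and $\delta\in\mathbb C\setminus\{0\}$ are fixed,
and $V$ is a smooth complex-valued function.
We put $\hg=4/\gamma-n$, so that $\hg=0$ for the critical power.
Instead of enumerating subalgebras, we attach to $V$ a moving subspace $E(t)\subset\RR^n$ along which $V$ is quadratic,
and a Lie algebra $\kk$ of rotations.
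We then find all the ways in which rotations can be coupled with shifts and phase changes, integrate the classifying condition,
and decide which of the resulting algebras are maximal.

The general scheme is the algebraic method of~\cite{PIE,PKE,KP}.
In particular, the splitting of the algebra into time transformations, rotations and shifts is taken from~\cite{KP,KPP}.
Special cases of the normal forms are known.
Rotating lines $E(t)$ occur for $n=2$ in~\cite{PKE,KP}, and screw symmetries of stationary potentials occur for $n=3$ in~\cite{Nikitin}.
Uniformly rotating quadratic potentials are familiar from homogeneous plane waves~\cite{BO}.

The main result is Theorem~\ref{main} in Section~2.
Its proof occupies Sections~3--5.
Section~6 specializes it to $n=3$.

\section{General Case {\mathversion{bold}$V=V(t,x)$}}

For smooth real functions $\xi(t)$, $\sigma(t)$, a smooth curve $\chi(t)\in\RR^n$ and a constant matrix $K\in\so(n)$ put
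\begin{gather*}
M=i(\psi\p_\psi-\psi^*\p_{\psi^*}),\qquad
J(K)=Kx\cdot\nabla,\qquad
G(\chi)=\chi\cdot\nabla+\tfrac12(\chi_t\cdot x)M,\\
D(\xi)=\xi\p_t+\tfrac12\xi_t\,x\cdot\nabla+\tfrac18\xi_{tt}|x|^2M-\gamma^{-1}\xi_t(\psi\p_\psi+\psi^*\p_{\psi^*}).
\end{gather*}
We use the following two results of~\cite{KP}; for $n=1$ see also~\cite{PIE,PKE}.

\begin{theorem}\label{det}
The maximal Lie invariance algebra $\Amax=\Amax(V)$ of equation~\eqref{schr} consists of the operators
$Q=D(\xi)+J(K)+G(\chi)+\sigma M$ that satisfy the classifying condition
\begin{equation}\label{cc}
\xi V_t+\left(\tfrac12\xi_tx+Kx+\chi\right)\cdot\nabla V+\xi_tV
=\tfrac18\xi_{ttt}|x|^2+\tfrac12\chi_{tt}\cdot x+\sigma_t+\tfrac i4\hg\,\xi_{tt}.
\end{equation}
\end{theorem}

\begin{theorem}\label{equiv}
The point transformations between equations~\eqref{schr} are the compositions of
orthogonal maps $\tilde x=Ox$, time changes
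\begin{gather*}
\tilde t=T(t),\quad T_t>0,\quad \tilde x=T_t^{1/2}x,\quad
\tilde\psi=T_t^{-1/\gamma}\exp\Big(\frac{iT_{tt}}{8T_t}|x|^2\Big)\psi,\\
T_t\tilde V=V+\frac18\Big(\frac{T_{ttt}}{T_t}-\frac{3T_{tt}^2}{2T_t^2}\Big)|x|^2+\frac{i\hg}4\frac{T_{tt}}{T_t},
\end{gather*}
shifts with phase changes
\[
\tilde x=x+X(t),\quad \tilde\psi=\exp\left(\tfrac i2X_t\cdot x+i\Psi(t)\right)\psi,\quad
\tilde V=V+\tfrac12X_{tt}\cdot x-\tfrac14|X_t|^2+\Psi_t,
\]
and, if $\delta$ is real, the time reflection $\tilde t=-t$, $\tilde\psi=\psi^*$, $\tilde V=V^*$.
\end{theorem}

Potentials related by these transformations are called equivalent.
A time change replaces $(\xi,K,\chi)$ by $(T_t\xi,K,T_t^{1/2}\chi)$.
A shift keeps $\xi$ and $K$ and acts by
\begin{equation}\label{shift}
\chi\mapsto\chi+\xi X_t-\tfrac12\xi_tX-KX,
\end{equation}
and a phase change adds $\xi\Psi_t$ to $\sigma$.
The non-zero commutation relations are
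\begin{gather*}
[D(\xi),D(\tilde\xi)]=D(\xi\tilde\xi_t-\tilde\xi\xi_t),\quad
[D(\xi),G(\chi)]=G(\xi\chi_t-\tfrac12\xi_t\chi),\quad [D(\xi),\sigma M]=\xi\sigma_tM,\\
[J(K),J(\tilde K)]=-J([K,\tilde K]),\quad [J(K),G(\chi)]=-G(K\chi),\quad
[G(\chi),G(\tilde\chi)]=\tfrac12(\chi\cdot\tilde\chi_t-\tilde\chi\cdot\chi_t)M.
\end{gather*}

\begin{note}\label{local}
All statements are local.
At a fixed $x$, the real part of~\eqref{cc} and its $x$-derivatives up to order two
express $\sigma_t$, $\chi_{tt}$ and $\xi_{ttt}$ linearly through $\xi$, $\xi_t$, $K$ and $\chi$.
Hence $\dim\Amax$ is bounded in terms of~$n$, and restriction to a smaller connected domain is injective.
So every open set contains a product of an interval and a ball
on which $\Amax$ does not grow under further shrinking.
We always work on such a domain and shrink it when convenient.
\end{note}

Let $A^0$ be the ideal of operators from $\Amax$ with $\xi=0$, and let $k=\dim\Amax/A^0$.
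Let $\kk\subset\so(n)$ be the algebra of the matrices $K$ that occur in~$A^0$. Put
\[
\XX=\{\chi\mid G(\chi)+\sigma M\in\Amax\ \mbox{for some}\ \sigma\},\qquad E(t)=\{\chi(t)\mid\chi\in\XX\}.
\]
We can assume that $r=\dim E(t)$ is constant, and we write $m=\dim\XX$.
Since $\sigma M\in\Amax$ only for constant $\sigma$, we have $\dim\Amax=1+m+\dim\kk+k$.
By Theorem~\ref{equiv}, the numbers $k$, $r$, $m$ and the conjugacy class of $\kk$ are invariant under point transformations.

To state the result we need some constructions that do not refer to~$V$.
Let $E(t)$ be any smooth family of subspaces with orthogonal projectors $\Pi(t)$, and put
$\Pi^\perp=1-\Pi$, $y=\Pi^\perp x$.
Let $\kk\subset\so(n)$ be any subalgebra commuting with all $\Pi(t)$.
We write $\kk'=[\kk,\kk]$ and $\kk_y=\{K\in\kk\mid Ky=0\}$.
We denote by $F$ the common kernel of the matrices from~$\kk$ and put $N=F^\perp$.
The subscripts $F$ and $N$ indicate components in these spaces.
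Orthogonality in $\so(n)$ refers to the trace form.

\begin{lemma}\label{principal}
The subspace $\kk^0=\kk'+\kk_y$ is the same for all $(t,y)$ in a dense open subset of the manifold
$\{(t,y)\mid y\in E(t)^\perp\}$. We call such points generic.
\end{lemma}

\begin{proof}
The closure of the connected group with Lie algebra $\kk$ is compact and acts on this connected manifold.
It normalizes $\kk$ and acts trivially on $\kk/\kk'$.
By the principal orbit theorem~\cite[Chapter~IV]{Bredon}, the stabilizers are conjugate on a dense open set.
There the algebras $\kk_y$ are conjugate as well, so they have the same image in $\kk/\kk'$.
\end{proof}

Fix a basis $\lambda_1,\dots,\lambda_l$ of the linear forms on $\kk$ that vanish on~$\kk^0$.
These forms vanish on commutators and on generic stabilizers.
So the Frobenius theorem gives, near a generic point, \emph{angles} $\varphi_j(t,y_N)$ with
\[
Ky\cdot\nabla\varphi_j=\lambda_j(K),\qquad K\in\kk.
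\]
It also gives a complete set $\mathcal I(t,y)$ of independent invariants of $\kk$ in $E(t)^\perp$,
which consists of linear coordinates of $y_F$ and functions of $(t,y_N)$.
We construct $\varphi_j$ and $\mathcal I$ as analytic functions of $y$ for one value $t_0$.
Then we transport them by the solution of $S_t=[\Pi_t,\Pi]S$, $S(t_0)=1$,
which is orthogonal, commutes with $\kk$ and maps $E(t_0)$ onto $E(t)$.

\begin{definition}
A \emph{datum} $\DD$ on an interval consists of the following smooth real objects.
\begin{enumerate}[(D1)]
\item
Subspaces $E(t)$, symmetric matrices $H(t)$ with $\Pi^\perp H\Pi^\perp=0$, and vectors $b(t)\in E(t)$.
We require that the values of the functions from
$\XX=\{\chi\mid\chi(t)\in E(t),\ \chi_{tt}=H\chi\}$
fill $E(t)$ for each~$t$, and that $\dim\XX$ does not grow on subintervals.
\item
A subalgebra $\kk\subset\so(n)$ that commutes with $\Pi$ and $H$ and annihilates~$b$.
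\item
Functions $s_j(t)$ and curves $h_j(t)\in F$, $j=1,\dots,l$, such that
\[
\eta_j:=h_{j,tt}-Hh_j\in E^\perp,\qquad h_{i,tt}\cdot h_j=h_{j,tt}\cdot h_i.
\]
\end{enumerate}
The datum is \emph{saturated} if $\kk$ contains every $K\in\so(n)$ that has, on some subinterval, the following three properties:
\begin{enumerate}[(a)]
\item $K$ commutes with $\Pi$ and $H$;
\item $Ky\in\kk y$ for generic $(t,y)$;
\item the equation $\chi_{tt}=H\chi-2Kb$ has a solution with $\chi(t)\in E(t)$.
\end{enumerate}
\end{definition}

Property (c) holds automatically if $b=0$.
Given a datum, we put $u_j=\Pi^\perp h_j$ and
\begin{gather}
V_\DD=\frac14x\cdot Hx+b\cdot x+\sum_j\varphi_j\Big(\frac12\eta_j\cdot y+s_j\Big)
-\frac14\sum_{i,j}\varphi_i\varphi_j\,\eta_i\cdot u_j,\label{VD}\\
\omega=\mathcal I\Big(t,\,y-\sum_j\varphi_ju_j\Big).\nonumber
\end{gather}
Let $A_\DD$ be the span of the operators
\begin{gather*}
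M,\qquad G(\chi)+\Big(\int b\cdot\chi\,dt\Big)M\quad(\chi\in\XX),\\
R(K)=J(K)+\sum_j\lambda_j(K)\Big(G(h_j)+\Big(\int(s_j+b\cdot h_j)\,dt\Big)M\Big)\quad(K\in\kk).
\end{gather*}

\begin{definition}
Let $K_0\in\so(n)$ be orthogonal to $\kk$ and commute with it.

The datum is \emph{$K_0$-stationary} if $e^{-tK_0}\Pi e^{tK_0}$, $e^{-tK_0}He^{tK_0}$, $e^{-tK_0}b$ and $s_j$ are constant
and $h_{j,t}-K_0h_j\in\XX$.
In this case $\varphi_j$ and $\mathcal I$ are chosen as functions of $e^{-tK_0}y$.

The datum is \emph{$K_0$-conical} if $E$ is constant and $K_0$-invariant and $H$, $b$, $h_j$, $s_j$ all vanish.
In this case $\widehat\omega$ denotes a complete set of analytic invariants of $\kk$ on the unit sphere of~$E^\perp$,
evaluated at $e^{-2\ln|y|\,K_0}y/|y|$.
\end{definition}

\begin{theorem}\label{main}
Let $n\ge1$.
\begin{enumerate}[\rm(i)]
\item
Near each point of a dense open subset of its domain, any smooth potential is equivalent
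to a potential from Table~1 with a saturated datum, whose algebra $\Amax$ is the one given in the same row.
\item
For every datum of a type listed in Table~1 and every $\Phi$, the operators in the corresponding row are Lie symmetries.
Locally, they exhaust $\Amax$ for some $\Phi$ if and only if the datum is saturated.
\end{enumerate}
\end{theorem}

\begin{center}
Table 1. Classification for arbitrary $n$. Here $\Phi$ is a smooth complex-valued function.\\
In rows 2 and 3 one takes $V=0$ if $E=\RR^n$.\\[1.5ex]
\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|l|}
\hline
$k$ & Datum & $V$ & $\Amax$ is spanned by\\
\hline
0 & $b=0$ & $V_\DD+\Phi(t,\omega)$ & $A_\DD$\\
1 & $K_0$-stationary & $V_\DD+\Phi(\omega)$ & $A_\DD$, \ $\p_t+J(K_0)$\\
2 & $K_0$-conical, $(K_0,\hg)\ne(0,0)$ & $|y|^{-2}\Phi(\widehat\omega)$ & $A_\DD$, \ $\p_t$, \ $D(t)+J(K_0)$\\
3 & $K_0$-conical, $K_0=0$, $\hg=0$ & $|y|^{-2}\Phi(\widehat\omega)$ & $A_\DD$, \ $\p_t$, \ $D(t)$, \ $D(t^2)$\\
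\hline
\end{tabular}
\end{center}

As in~\cite{PIE}, Case T.N means row N of Table~T.

\begin{corollary}\label{gap}
Let $n\ge2$. If $V$ is not equivalent to a potential $iW(t)$ with real $W$, then
$\dim\Amax\le n(n+1)/2+3$, and $V=x_n^2$ attains this bound.
For the potentials $iW(t)$ one has $\dim\Amax\ge n(n+3)/2+1$.
Thus the dimensions strictly between these two numbers do not occur.
\end{corollary}

\begin{note}
All pairs $(E,H)$ allowed by (D1) and (D2) arise as follows.
Take any symmetric $H(t)$ commuting with $\kk$ and any $\kk$-invariant subspace
of the $2n$-dimensional solution space of $\chi_{tt}=H\chi$.
Let $E(t)$ be the set of values of this subspace, shrink the interval and subtract $\Pi^\perp H\Pi^\perp$ from~$H$.
Different data can give equivalent potentials.
The remaining freedom in Theorem~\ref{equiv} can be used to gauge the parameters, as we do in Section~6,
but we do not select a unique representative in each equivalence class.
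\end{note}

\begin{note}
Saturation is a real restriction.
For $n=4$ and $E=0$ it excludes $\mathfrak{su}(2)$ and $\mathfrak u(2)$, which have the same orbits as $\so(4)$.
On the other hand, subalgebras of orthogonal algebras cannot be avoided as parameters.
Let any $\kk\subset\so(d)$ act diagonally on $(y_1,\dots,y_d)\in(\RR^d)^d$, and let $E=0$.
A matrix with property~(b) annihilates all the functions $y_i\cdot y_j$, so it also acts diagonally.
Since generic $y_1,\dots,y_d$ form a basis of $\RR^d$, it belongs to~$\kk$.
Thus every compact Lie algebra occurs as $\kk$ for some~$n$.
\end{note}

\begin{note}
For $n=1$ we have $\kk=0$ and $r\in\{0,1\}$.
The value $r=0$ gives $V(t,x)$, $V(x)$ and $cx^{-2}$.
After gauging, the value $r=1$ gives $iW(t)$, $\varepsilon x^2+i\nu$ with $\varepsilon\in\{0,\pm1\}$, and~$0$.
Up to equivalence this is the main theorem of~\cite{PIE}.
\end{note}

\section{Case {\mathversion{bold}$\xi=0$}}

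In this section we describe the ideal $A^0$ for an arbitrary potential and any value of~$k$.

First consider any potential of the form
\begin{equation}\label{split}
V=\tfrac14x\cdot Hx+b\cdot x+U(t,y)
\end{equation}
with $(E,H,b)$ as in (D1), and let $K$ commute with $\Pi$ and~$H$.
Then $Kx\cdot Hx=0$. Substitution into~\eqref{cc} shows that $J(K)+G(\chi)+\sigma M\in\Amax$ if and only if
\begin{equation}\label{red}
\eta:=\chi_{tt}-H\chi+2Kb\in E^\perp,\qquad
(Ky+\Pi^\perp\chi)\cdot\nabla U=\tfrac12\eta\cdot y+\sigma_t-b\cdot\chi.
\end{equation}

\begin{lemma}\label{shifts}
Every potential has a unique representation~\eqref{split} in which $E$ is its own family of subspaces.
Its space $\XX$ is the one defined in {\rm(D1)}, and its algebra $\kk$ commutes with $\Pi$ and~$H$.
\end{lemma}

\begin{proof}
For $\chi\in\XX$ condition~\eqref{cc} reads $\chi\cdot\nabla V=\frac12\chi_{tt}\cdot x+\sigma_t$.
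Hence $2\mathcal H\chi=\chi_{tt}$, where $\mathcal H$ is the Hessian of $V$ in~$x$.
So $\mathcal H\Pi$ is real and independent of~$x$, and the same holds for
\[
H=2(\mathcal H\Pi+\Pi\mathcal H-\Pi\mathcal H\Pi).
\]
We have $\Pi^\perp H\Pi^\perp=0$ and $\chi_{tt}=H\chi$.
Next, $\chi\cdot\nabla(V-\frac14x\cdot Hx)=\sigma_t$, so
$b=\Pi\nabla(V-\frac14x\cdot Hx)$ is real and independent of~$x$.
This gives~\eqref{split}, and the formulas for $H$ and $b$ are forced.
By~\eqref{red} with $K=0$, every solution of $\chi_{tt}=H\chi$ with values in $E$ belongs to~$\XX$.

The commutation relations imply $K\XX\subset\XX$ for $K\in\kk$.
Hence $K$ commutes with $\Pi$, and $HK\chi=K\chi_{tt}=KH\chi$ for $\chi\in\XX$.
So $K$ commutes with $H\Pi$, with its transpose $\Pi H$, and therefore with~$H$.
\end{proof}

Let $C=-\sum_iK_i^2$, where the $K_i$ form an orthonormal basis of~$\kk$.
This symmetric matrix commutes with $\kk$ and has kernel~$F$.
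The projectors onto $F$ and $N$ are polynomials in~$C$, and so is the inverse $C^{-1}$ on~$N$, extended by zero on~$F$.
All of them thus preserve~$\XX$.
The next argument is the usual proof of Whitehead's lemma.

\begin{lemma}\label{centre}
After a shift, the following property holds:
\begin{equation}\label{centred}
\mbox{for each $K\in\kk$ there is an operator $J(K)+G(h_K)+\sigma_KM\in A^0$ with $h_K(t)\in F$.}
\end{equation}
This property is preserved by time changes, phase changes and $F$-valued shifts.
\end{lemma}

\begin{proof}
Choose operators $J(K)+G(\chi_K)+\sigma_KM\in A^0$ depending linearly on~$K$.
Their commutators give
\begin{equation}\label{cocycle}
\chi_{[K,\tilde K]}\equiv K\chi_{\tilde K}-\tilde K\chi_K\pmod\XX.
\end{equation}
Therefore
\[
K\sum_iK_i\chi_{K_i}\equiv\sum_i\big([K,K_i]\chi_{K_i}+K_i\chi_{[K,K_i]}\big)-C\chi_K=-C\chi_K,
\]
because $\mathop{\rm ad}K$ is skew-symmetric.
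For $X=-C^{-1}\sum_iK_i\chi_{K_i}$ we get $KX\equiv(\chi_K)_N$.
By~\eqref{shift}, after the shift by $X$ all $(\chi_K)_N$ lie in $\XX$ and can be subtracted.
The last assertion follows from the transformation rules for~$\chi$.
\end{proof}

\begin{lemma}\label{normal}
For any datum and any $\Phi$, the potential $V_\DD+\Phi(t,\omega)$ admits all operators from $A_\DD$.
Conversely, if $V$ has property~\eqref{centred}, then there is a datum with the same $E$, $H$, $b$ and $\kk$ such that
$A^0=A_\DD$ and $V=V_\DD+\Phi(t,\omega)$.
\end{lemma}

\begin{proof}
Given a datum, write $u_K=\sum_j\lambda_j(K)u_j$, define $\eta_K$ and $s_K$ in the same way,
and put $L_K=(Ky+u_K)\cdot\nabla$.
By~\eqref{red}, a potential~\eqref{split} admits $A_\DD$ if and only if
\begin{equation}\label{LK}
L_KU=\tfrac12\eta_K\cdot y+s_K,\qquad K\in\kk.
\end{equation}
The vectors $u_j$ and $\eta_j$ lie in $F$, so $L_K\varphi_j=\lambda_j(K)$ and $L_K(\eta_j\cdot y)=\eta_j\cdot u_K$.
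By (D3), the matrix $\eta_i\cdot u_j=h_{i,tt}\cdot h_j-Hh_i\cdot h_j$ is symmetric.
It follows that the two sums in~\eqref{VD} together give a solution of~\eqref{LK}.
The local diffeomorphism $y\mapsto y-\sum_j\varphi_ju_j$ takes $L_K$ to $Ky\cdot\nabla$.
Hence the general solution of the homogeneous system is $\Phi(t,\omega)$.

It remains to extract a datum from a potential with property~\eqref{centred}.
In the first condition of~\eqref{red}, the vector $\Pi(h_{K,tt}-Hh_K)$ lies in $F$, while $Kb$ lies in~$N$.
So both vanish.
By~\eqref{cocycle}, $h_K\in\XX$ for $K\in\kk'$, and for such $K$ we can take $h_K=0$.
The commutators of the resulting operators $J(K)+\sigma_KM$ span $J(\kk')$, since $\kk'$ is semisimple.
Thus $J(\kk')\subset A^0$, which means that $Ky\cdot\nabla U=0$ for $K\in\kk'$.

If $K\in\kk^0$, then $Ky\in\kk'y$ at every generic point.
So $Ky\cdot\nabla U=0$ and $J(K)\in A^0$ for these $K$ too.
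We can therefore choose the operators in~\eqref{centred} in the form $J(K)+\sum_j\lambda_j(K)(G(h_j)+\sigma_jM)$.
Commuting two of them and using $J(\kk')\subset A^0$, we find that
$(h_i\cdot h_{j,t}-h_j\cdot h_{i,t})M\in A^0$.
The coefficient of $M$ must be constant, and this is the second condition in (D3).
Finally, put $s_j=\sigma_{j,t}-b\cdot h_j$.
\end{proof}

To prove saturation we need a known fact on factorizations of compact Lie algebras,
due to A.L.~Onishchik~\cite{Onishchik}. We recall a short proof.

\begin{lemma}\label{onish}
If subalgebras of $\so(n)$ satisfy $\mathfrak c=\mathfrak a+\mathfrak b$, then $\mathfrak c'=\mathfrak a'+\mathfrak b'$.
\end{lemma}

\begin{proof}
Projecting along the centre of $\mathfrak c$, we can assume that $\mathfrak c$ is the Lie algebra of a compact simply connected group~$\mathsf C$.
Let $\mathsf A$ and $\mathsf B$ be the closures of the connected subgroups corresponding to $\mathfrak a$ and~$\mathfrak b$.
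Their commutator groups $\mathsf A'$ and $\mathsf B'$ have the Lie algebras $\mathfrak a'$ and~$\mathfrak b'$.
The group $\mathsf A\times\mathsf B$ acts on $\mathsf C$ by left and right multiplication.
The orbit of the identity is open and closed, so the action is transitive.
The orbit space of the normal subgroup $\mathsf A'\times\mathsf B'$ is then a torus,
and $\mathsf C$ fibres over it with connected fibres.
Since $\mathsf C$ is simply connected, this torus is a point.
Hence $\mathfrak c=\mathfrak a'+\mathfrak b'$.
\end{proof}

\begin{lemma}\label{reduce}
For any datum, a matrix $K$ with properties {\rm(a)} and {\rm(b)} can be written as $K=K_1+K_2$, where
$K_1\in\kk$ and $K_2y\in\kk'y$ for all generic $(t,y)$.
\end{lemma}

\begin{proof}
The matrices with properties (a) and (b) on a given interval form a Lie algebra $\mathfrak c\supset\kk$,
because (b) means tangency to the orbits of~$\kk$.
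At generic points $\mathfrak c=\kk+\mathfrak c_y$.
By Lemma~\ref{onish}, $\mathfrak c^0=\mathfrak c'+\mathfrak c_y=\kk'+\mathfrak c_y$.
This space is independent of the point by Lemma~\ref{principal}.
So $\mathfrak c=\kk+\mathfrak c^0$ and $\mathfrak c^0y=\kk'y$.
\end{proof}

\begin{lemma}\label{necessary}
If $V=V_\DD+\Phi(t,\omega)$ and $A^0=A_\DD$, then $\DD$ is saturated.
\end{lemma}

\begin{proof}
Let $K$ have properties (a)--(c), and write $K=K_1+K_2$ as in Lemma~\ref{reduce}.
Then $K_2y\cdot\nabla U=0$ and $K_2b=Kb$.
Take $\chi$ from~(c) and let $\sigma_t=b\cdot\chi$.
The operator $J(K_2)+G(\chi)+\sigma M$ satisfies~\eqref{red} with $\eta=0$.
By Note~\ref{local}, $K_2\in\kk$.
\end{proof}

Now let $k=0$, and arrange property~\eqref{centred}.
Then $b\in F$, and $H$ preserves~$F$.
The shift by an $F$-valued solution of $X_{tt}=HX-2b$ makes $b=0$ in~\eqref{split} and keeps~\eqref{centred}.
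Lemmas~\ref{normal} and~\ref{necessary} then give Case~1.0.

\section{Case {\mathversion{bold}$\xi\ne0$}}

The fields $\xi\p_t$ that occur in $\Amax$ form a $k$-dimensional Lie algebra.
By Lie's classification of such algebras on the line (see~\cite[Chapter~2]{Olver}),
near a point where some $\xi\ne0$ a time change reduces the space of the functions $\xi$ to
$\langle1\rangle$, $\langle1,t\rangle$ or $\langle1,t,t^2\rangle$.
Below we assume that this has been done.

Adding an element of $A^0$ to an operator from $\Amax$, we can make its matrix $K_0$ orthogonal to~$\kk$.
Then $K_0$ commutes with~$\kk$.
Indeed, $[K_0,\kk]$ is contained in $\kk$, and it is orthogonal to $\kk$ by the invariance of the trace form.

\begin{lemma}\label{k1}
If $k=1$, then $V$ is equivalent to a potential of Case~1.1 with a saturated datum and with the algebra listed there.
\end{lemma}

\begin{proof}
Arrange property~\eqref{centred}, and take $Q=\p_t+J(K_0)+G(\chi)+\sigma M\in\Amax$ with $K_0\perp\kk$.
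Put $L=\p_t-K_0$. Commuting $Q$ with the operators from~\eqref{centred}, we get
\begin{equation}\label{Lh}
Lh_K+K\chi\in\XX,\qquad K\in\kk.
\end{equation}
Here $Lh_K\in F$ and $K\chi\in N$, so both terms belong to~$\XX$.
Hence $C\chi\in\XX$ and $\chi_N\in\XX$, and we can assume that $\chi\in F$.
The shift by an $F$-valued solution of $LX=-\chi$ and a phase change reduce $Q$ to $\p_t+J(K_0)$ and keep~\eqref{centred}.
Now $V$ is a function of $e^{-tK_0}x$.

Take the datum from Lemma~\ref{normal}. It is saturated by Lemma~\ref{necessary}.
Since $L\XX\subset\XX$, the finite-dimensional space $e^{-tK_0}\XX$ is invariant under $\p_t$,
so its space of values $e^{-tK_0}E(t)$ is constant.
The formulas in the proof of Lemma~\ref{shifts} show that
$e^{-tK_0}He^{tK_0}$ and $e^{-tK_0}b$ are constant and that $U$ is a function of $e^{-tK_0}y$.
By~\eqref{Lh}, $Lh_j\in\XX$.
The operator $L$ commutes with $\Pi$ and with $\p_t^2-H$, so $Lu_j=L\eta_j=0$.
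Equation~\eqref{LK} then implies that the $s_j$ are constant.
Thus the datum is $K_0$-stationary.

For any $K_0$-stationary datum, $V_\DD$ and $\omega$ are functions of $e^{-tK_0}x$.
So $V_\DD+\Phi(t,\omega)$ admits $\p_t+J(K_0)$ exactly when $\Phi_t=0$.
\end{proof}

\begin{lemma}\label{k2}
If $k\ge2$, then $V$ is equivalent to a potential $|y|^{-2}\Phi(\widehat\omega)$ with a saturated $K_0$-conical datum,
for which $A^0=A_\DD$ and $\p_t,\,D(t)+J(K_0)\in\Amax$.
\end{lemma}

\begin{proof}
Take $Q_1,Q_2\in\Amax$ with $\xi=1$ and $\xi=t$, whose matrices $K_1$ and $K_0$ are orthogonal to~$\kk$.
Since $[Q_1,Q_2]-Q_1\in A^0$, we have $[K_1,K_0]+K_1\in\kk$.
The scalar product with $K_1$ gives $K_1=0$.
After a shift and a phase change, $Q_1=\p_t$.
As in the previous proof, $E$, $H$ and $b$ are then constant, and $H$ preserves~$E$ because $H\chi=\chi_{tt}$.

The space $\XX$ is invariant under $\p_t$ and under $\Theta=t\p_t-\frac12-K_0$.
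In particular, $K_0$ preserves~$E$.
All the powers $\p_t^j=[\p_t,\Theta\p_t^{j-1}]$ have zero trace on~$\XX$, so $\p_t$ is nilpotent there.
Hence the symmetric matrix $H$ is nilpotent on~$E$, and so $H=0$.
The shift $X=-bt^2$ with a suitable phase gives $V=U(y)$.
Now $\p_t\in\Amax$ again, $\XX=E+tE$, and $G(\XX)\subset\Amax$.

Consider an operator from $\Amax$ with $\xi=0$ or $\xi=t$.
The left-hand side of~\eqref{cc} depends only on $(t,y)$, so $\Pi\chi_{tt}=0$.
Subtracting $G(\Pi\chi)$, we can assume that $\chi\in E^\perp$.
The commutator with $\p_t$ shows that $G(\chi_t)+\sigma_tM\in\Amax$.
Thus $\chi$ is constant and, modulo~$M$, $\sigma$ is a multiple of~$t$.
The constant shift $X=(\frac12+K_0)^{-1}\chi$ and a phase linear in~$t$
reduce $Q_2$ to $D(t)+J(K_0)$ and keep the form $V=U(y)$.

Modulo $M$ and $G(\XX)$, the ideal $A^0$ is represented by its intersection with the space
\[
J(\so(n))\oplus\{G(c)\mid c\in E^\perp\}\oplus\langle tM\rangle.
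\]
The operator $\mathop{\rm ad}Q_2$ preserves the three summands,
and its eigenvalues on them have the real parts $0$, $-\frac12$ and~$1$, respectively.
The intersection is invariant, so it splits along the summands.
It meets the last two trivially. Hence $J(\kk)\subset A^0$.

We have obtained a $K_0$-conical datum with $A^0=A_\DD$. It is saturated by Lemma~\ref{necessary}.
The remaining conditions on $V$ are $Ky\cdot\nabla V=0$ for $K\in\kk$ and
$(\frac12y+K_0y)\cdot\nabla V+V=0$.
Their general solution is $|y|^{-2}\Phi(\widehat\omega)$, or zero if $E=\RR^n$.
\end{proof}

\begin{lemma}\label{k3}
For a potential as in the conclusion of Lemma~\ref{k2}, $k=3$ if and only if $K_0=0$ and $\hg=0$.
In this case $D(t^2)\in\Amax$.
\end{lemma}

\begin{proof}
A finite-dimensional algebra of fields $\xi\p_t$ that contains $\p_t$ and $t\p_t$ has $\xi\in\langle1,t,t^2\rangle$.
So $k=3$ means that some operator $Q_3=D(t^2)+J(K)+G(\chi)+\sigma M$ belongs to $\Amax$.
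Then $[\p_t,Q_3]-2D(t)-2J(K_0)\in A^0$, whence $K_0\in\kk$, i.e., $K_0=0$.
Thus $x\cdot\nabla V=-2V$, and condition~\eqref{cc} for $Q_3$ becomes
\[
Kx\cdot\nabla V+\chi\cdot\nabla V=\tfrac12\chi_{tt}\cdot x+\big(\sigma_t+\tfrac i2\hg\big).
\]
The four terms are homogeneous in $x$ of the distinct degrees $-2$, $-3$, $1$ and~$0$, so each of them vanishes.
In particular, $\hg=0$.
Conversely, if $K_0=0$ and $\hg=0$, then $D(t^2)$ satisfies~\eqref{cc}.
\end{proof}

This proves part (i) of Theorem~\ref{main}.
It also proves part (ii), except for the sufficiency of saturation.

\section{Maximality of the Algebras}

We first show that a suitable imaginary part of $V$ forces every symmetry to preserve the arguments of~$\Phi$.

\begin{lemma}\label{generic}
Let $\varrho>0$ and $\zeta=(\zeta^1,\dots,\zeta^p)$ be smooth real functions on the product of an interval and a ball.
Suppose that they and their $t$-derivatives are analytic in~$x$, and that $\zeta_x\ne0$.
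Then there are a real polynomial $w$ and a subinterval with the following property.
If $\mathop{\rm Im}V=\varrho\,w(\zeta)$, then every local Lie symmetry $Q$ over this subinterval satisfies
$Q\zeta=0$ and $Q\varrho+\xi_t\varrho=0$.
\end{lemma}

\begin{proof}
The imaginary part of~\eqref{cc} is
\begin{equation}\label{im}
\varrho\,(Q\zeta)\cdot w'(\zeta)+(Q\varrho+\xi_t\varrho)\,w(\zeta)-\tfrac14\hg\,\xi_{tt}=0.
\end{equation}
For fixed $t$ it extends by analyticity to the whole ball.
Its left-hand side is linear in the finite-dimensional vector $(\xi,\xi_t,\xi_{tt},K,\chi)(t)$.
Let $\Lambda(t)$ be the space of those vectors for which
$Q\zeta$, $Q\varrho+\xi_t\varrho$ and $\hg\xi_{tt}$ vanish identically in~$x$.
Choose $t_0$ at which the codimension $q$ of $\Lambda(t)$ is largest.

Regard $x$ and the values of $w$ and $w'$ in~\eqref{im} as free parameters.
At $t=t_0$ we obtain a family of linear forms with common kernel $\Lambda(t_0)$.
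Choose $q$ independent forms in this family, corresponding to points $x^1,\dots,x^q$.
After a small perturbation of these points the values $\zeta(t_0,x^i)$ are distinct.
So there is a polynomial $w$ with the chosen values and gradients.
For this $w$ and for $t$ near $t_0$, the forms~\eqref{im} at $x^1,\dots,x^q$ remain independent.
They vanish on $\Lambda(t)$, whose codimension is at most~$q$.
Hence their common kernel is $\Lambda(t)$.
\end{proof}

\begin{lemma}\label{sufficient}
Let $\DD$ be saturated and $V=V_\DD+\Phi(t,\omega)$.
If all operators from $A^0$ annihilate~$\omega$, then $A^0=A_\DD$.
\end{lemma}

\begin{proof}
Here $E$, $H$, $b$, $\XX$ and $\kk$ denote the objects from the datum.
Let $J(K)+G(\chi)+\sigma M\in A^0$.
By assumption, at each point there is a matrix $\tilde K\in\kk$, depending on the point, such that
\begin{equation}\label{tangent}
\Pi^\perp(Kx+\chi)=\tilde Ky+u_{\tilde K}.
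\end{equation}
The right-hand side is orthogonal to $y_N$. Also, $u_{\tilde K}=0$ if $\tilde K\in\kk'+\kk_y$.

First let $K=0$. Then $\chi\cdot y_N=0$ identically, so $\Pi^\perp\chi\in F$.
Hence $\tilde Ky=0$, $u_{\tilde K}=0$ and $\chi\in E$.
So $E$ is the family of subspaces attached to~$V$.
By Lemma~\ref{shifts}, $H$, $b$ and $\XX$ are also those attached to~$V$.
Thus the operators with $K=0$ lie in $A_\DD$, and in general $K$ has property~(a).

For general $K$, multiplication of~\eqref{tangent} by $y_N$ gives $y_N\cdot Ky_F+y_N\cdot\chi=0$.
So $K$ preserves $E^\perp\cap F$ and $E^\perp\cap N$, and $\Pi^\perp\chi\in F$.
Equation~\eqref{tangent} splits into
\[
Ky_N=\tilde Ky_N,\qquad Ky_F+\Pi^\perp\chi=u_{\tilde K}.
\]
The first equation determines $\tilde K$ modulo $\kk_y$, so $u_{\tilde K}$ depends only on $(t,y_N)$.
The second one then gives $Ky_F=0$.
Thus $Ky\in\kk y$ on an open set.
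This is a rank condition, polynomial in~$y$, so $K$ has property~(b).

Subtracting the operator $R(K_1)$ with $K_1$ from Lemma~\ref{reduce}, we can assume that $Ky\in\kk'y$.
Then $u_{\tilde K}=0$, so $\chi\in E$. Moreover, $Ky\cdot\nabla U=0$.
Now~\eqref{red} gives $\eta=0$, which is property~(c).
By saturation $K\in\kk$.
After subtracting $R(K)$ we are left with an operator whose matrix is zero, and it lies in~$A_\DD$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let the datum be saturated. Suppose first that $r<n$, so that $\omega$ is not empty.
Recall that $V_\DD$ is real.

In Case~1.0 apply Lemma~\ref{generic} with $\varrho=1$ and $\zeta=(t,\omega)$, and put $\Phi=iw$.
Every symmetry then has $\xi=0$ and annihilates~$\omega$.
In Case~1.1 take $\varrho=1$ and $\zeta=\omega$. Every symmetry has $\xi_t=0$ and annihilates~$\omega$.
In both cases Lemma~\ref{sufficient} gives the listed algebra.

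In Cases~1.2 and~1.3 take $\varrho=|y|^{-2}$, $\zeta=\widehat\omega$ and $\Phi=iw$.
If $\widehat\omega$ is empty, take $\Phi=i$ and use the imaginary part of~\eqref{cc} directly.
The operators from $A^0$ annihilate $|y|$ and $\widehat\omega$, which form a complete set of invariants of $\kk$ in~$E^\perp$.
Lemmas~\ref{sufficient} and~\ref{k3} give the listed algebra.

Now let $r=n$. Then $\omega$ is empty, and Lemma~\ref{sufficient} gives $A^0=A_\DD$ for every~$\Phi$.
Cases~1.2 and~1.3 follow from Lemma~\ref{k3}.
In the other two cases put $\Phi=iW(t)$ and $a=n^{-1}\mathop{\rm tr}H$. Condition~\eqref{cc} implies
\[
\xi_{ttt}=4a\xi_t+2a_t\xi,\qquad 4(\xi W)_t=\hg\,\xi_{tt}.
\]
In Case~1.0 make $a=0$ by a time change and then take $W=e^t$. This forces $\xi=0$.
In Case~1.1 the function $a$ is constant, and a constant $W$ with $4W^2\ne a\hg^2$ forces $\xi_t=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
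For $\chi\in\XX$ we have $\Pi^\perp\chi_t=\Pi_t\chi$.
So $\chi$ is determined by the values of $\chi$ and $\Pi\chi_t$ at one point, and $m\le2r$.
Also, $\kk\subset\so(E)\oplus\so(E^\perp)$.
If $r<n$, then
\[
\dim\Amax\le4+2r+\tfrac12r(r-1)+\tfrac12(n-r)(n-r-1).
\]
The right-hand side is convex in~$r$.
It equals $n(n-1)/2+4$ at $r=0$ and $n(n+1)/2+3$ at $r=n-1$.

If $r=n$, then $m=2n$, and by saturation $\kk$ is the centralizer of the matrices $H(t)$.
If they are all scalar, then $V$ is equivalent to $iW(t)$, and $\dim\Amax=n(n+3)/2+1+k$.
Otherwise $\dim\kk\le(n-1)(n-2)/2$, and $k\le1$ by Lemma~\ref{k2}.
This gives $\dim\Amax\le n(n+1)/2+3$, with equality for $V=x_n^2$.
\end{proof}

\section{Case {\mathversion{bold}$n=3$}}

Let $\rho$ and $\varphi$ be the polar coordinates in the plane $(x_1,x_2)$.
Put $K_*x=(-x_2,x_1,0)$ and $\hat x=e^{-\kappa tK_*}x$, where $\kappa\ge0$ is a constant.

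If $E(t)$ is a moving line or plane, let $e(t)$ be its unit direction or unit normal, respectively.
A time change makes $|e_t|=1$.
The frame $S=(e_t,\,e\times e_t,\,e)$ then satisfies
\[
S_t=S\Omega,\qquad \Omega=\begin{pmatrix}0&-\varkappa&1\\ \varkappa&0&0\\ -1&0&0\end{pmatrix},
\]
where $\varkappa(t)$ is the geodesic curvature of the curve~$e$.
Put $z=S^{-1}x$ and $V_B=\frac14z\cdot Bz-\frac14|\Omega z|^2$.
We need three families of symmetric matrices $B$, whose unlisted entries are zero:
\begin{gather}
B_{13}=2p,\quad B_{33}=p_t+p^2;\label{B1}\\[1ex]
\begin{split}
&B_{11}=p_t+p^2+d(d+\theta),\quad B_{12}=(d+\varkappa)_t+pq+dg,\quad B_{22}=g_t+g^2+q(q+\theta),\\
&B_{13}=-2p,\quad B_{23}=-2q,\qquad\mbox{where}\quad q=d+2\varkappa,\quad d\ne0,\quad\theta_t+(p+g)\theta=0;
\end{split}\label{B2}\\[1ex]
B_{11}=p_t+p^2,\quad B_{12}=\varkappa_t+2p\varkappa,\quad B_{22}=g,\quad B_{13}=-2p,\quad B_{23}=-4\varkappa.\label{B3}
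\end{gather}
Here $\varkappa$, $p$, $d$, $g$ and $\theta$ are real functions of~$t$.

\begin{corollary}\label{three}
For $n=3$, Table~1 reduces, up to equivalence, to the 33 families of Table~2.
Cases~2.4, 2.7 and~2.8 use \eqref{B1}, \eqref{B2} and~\eqref{B3}, respectively.
In the last column $k=3$ exactly when $\gamma=4/3$ and the parameter $\kappa$, if present, is zero.
\end{corollary}

\begin{center}
Table 2. Classification for $n=3$.\\[1.5ex]
\footnotesize\renewcommand{\arraystretch}{1.4}\setlength{\tabcolsep}{3pt}
\begin{tabular}{|r|c|l|l|l|}
\hline
 & $r,m,\dim\kk$ & $k=0$ & $k=1$ & $k\ge2$\\
\hline
1 & $0,0,0$ & $\Phi(t,x)$ & $\Phi(\hat x)$ & $\rho^{-2}\Phi(x_3/\rho,\varphi-2\kappa\ln\rho)$\\
2 & $0,0,1$ & $\Phi(t,\rho,x_3-h\varphi)+s\varphi$ & $\Phi(\rho,x_3-h\varphi)+s\varphi$ & $\rho^{-2}\Phi(x_3/\rho)$\\
3 & $0,0,3$ & $\Phi(t,|x|)$ & $\Phi(|x|)$ & $c|x|^{-2}$\\
4 & $1,1,0$ & $V_B+\Phi(t,z_1,z_2)$ & $V_B+b_3z_3+\Phi(z_1,z_2)$ & \\
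5 & $1,2,0$ & $\Phi(t,x_1,x_2)$ & $\Phi(\hat x_1,\hat x_2)+\varepsilon x_3^2$ & $\rho^{-2}\Phi(\varphi-2\kappa\ln\rho)$\\
6 & $1,2,1$ & $\Phi(t,\rho)+s(t)\varphi$ & $\Phi(\rho)+s\varphi+\varepsilon x_3^2$ & $c\rho^{-2}$\\
7 & $2,2,0$ & $V_B+\Phi(t,z_3)$ & $V_B+b_1z_1+b_2z_2+\Phi(z_3)$ & \\
8 & $2,3,0$ & $V_B+\Phi(t,z_3)$ & $V_B+b_1z_1+b_2z_2+\Phi(z_3)$ & \\
9 & $2,4,0$ & $\alpha(t)(x_1^2-x_2^2)+\beta(t)x_1x_2+\Phi(t,x_3)$ & $\alpha\hat x_1^2+\beta\hat x_2^2+\Phi(x_3)$ & \\
10 & $2,4,1$ & $\Phi(t,x_3)$ & $\varepsilon\rho^2+\Phi(x_3)$ & $cx_3^{-2}$\\
11 & $3,6,0$ & $\frac14x\cdot H(t)x+iW(t)$ & $\frac14\hat x\cdot H_0\hat x+i\nu$ & \\
12 & $3,6,1$ & $\alpha(t)x_3^2+iW(t)$ & $\alpha\rho^2+\beta x_3^2+i\nu$ & \\
13 & $3,6,3$ & $iW(t)$ & $\varepsilon|x|^2+i\nu$ & $0$\\
\hline
\end{tabular}
\end{center}

In Table~2, $c\in\mathbb C\setminus\{0\}$, $\varepsilon\in\{0,\pm1\}$ and $h\in\{0,1\}$.
All the other parameters except $\Phi$ are real.
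For $k=1$ they are constant, including those in~\eqref{B1}--\eqref{B3}.
In Case~2.2 with $k=0$ one has $(h,s)\in\{(0,0),(0,1),(1,0)\}$.
As usual, parameter values that give a larger algebra are excluded from a family.

\begin{proof}
Up to conjugacy, $\kk$ is $0$, $\langle K_*\rangle$ or $\so(3)$.

Let $E$ be constant. Then $H$ preserves $E$ and $m=2r$.
A shift with values in $E\cap F$ removes~$b$ without changing $H$ or $U$, so $b=0$ also for $k=1$.
For $r\le1$ every subalgebra preserving $E$ is saturated.
For $r\ge2$ saturation means that $\kk$ is the centralizer of the matrices $H(t)$ in $\so(E)$.
The number $l$ is non-zero only for $\kk=\langle K_*\rangle$ and $r\le1$, and then the angle is~$\varphi$.
If $r=1$, (D3) gives $h_1\in\XX$, so $h_1$ can be dropped.

If $r=0$, then $h_1=(0,0,h(t))$.
Where $h\ne0$, a time change and a reflection give $h=1$; for $k=1$ the function $h$ is constant and a scaling suffices.
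For $k=0$ and $h=1$ a shift along the $x_3$-axis removes~$s$.
For $k=0$, $h=0$ and $s\ne0$, a time change and a reflection give $s=1$.
When $k=0$ and $r>0$, a time change subtracts from $H$ any prescribed scalar function on~$E$.
When $k=1$, a scaling normalizes~$\varepsilon$.
Finally, $K_0$ is conjugate to $\kappa K_*$ if $\kk=0$, and it vanishes otherwise.
This gives all rows except 4, 7 and~8.

Let $E$ move. Then $k\le1$ by Lemma~\ref{k2}.
A matrix $K$ commuting with all $\Pi(t)$ annihilates $e$ and $e_t$, so it is zero.
Hence $\kk=0$, and the datum is saturated.
Put $\chi=S\phi$ and $S^{-1}HS=B+\Omega^2$.
The $E^\perp$-block of $B$ can be absorbed into~$\Phi$. The equation $\chi_{tt}=H\chi$ becomes
\[
\phi_{tt}+2\Omega\phi_t+\Omega_t\phi=B\phi.
\]
For $r=1$ we have $\phi=(0,0,\phi_3)$. The three components give $\phi_{3,t}=p\phi_3$ and~\eqref{B1}, so $m=1$.

For $r=2$ we have $\phi=(\phi_1,\phi_2,0)$.
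Write $B_{13}=-2p$, $B_{23}=-2q$ and $d=q-2\varkappa$.
The third component is $\phi_{1,t}=p\phi_1+q\phi_2$. In view of it, the other two are
\begin{gather*}
d\,\phi_{2,t}=(B_{11}-p_t-p^2)\phi_1+(B_{12}-q_t-pq+\varkappa_t)\phi_2,\\
\phi_{2,tt}=(B_{12}-\varkappa_t-2\varkappa p)\phi_1+(B_{22}-2\varkappa q)\phi_2.
\end{gather*}
By (D1), the pair $(\phi_1,\phi_2)$ takes all values at each~$t$.
If $d\equiv0$, the first equation therefore gives~\eqref{B3}.
The second becomes $\phi_{2,tt}=(g-4\varkappa^2)\phi_2$, so $m=3$.
If $d\ne0$, write the first equation as $\phi_{2,t}=(d+\theta)\phi_1+g\phi_2$.
Substituting it into the second and comparing coefficients, we obtain~\eqref{B2}, so $m=2$.
For $k=1$, after a scaling of~$t$, we have $S(t)=e^{tK_0}S(0)$, and $\varkappa$ and $B$ are constant.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} describes, in every dimension, all maximal Lie invariance algebras in class~\eqref{schr}
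together with the potentials that admit them.
The power of the nonlinearity affects the list of algebras only through the splitting of Cases~1.2 and~1.3.
To obtain a table for a particular~$n$, it remains to list the subalgebras of $\so(n)$
and to solve ordinary differential and algebraic conditions on the data.
No further analysis of the classifying condition is needed.

The classification is local and holds near generic points.
It does not address global questions, such as which potentials with angles $\varphi_j$ are single-valued.
Logarithmic and general modular nonlinearities, treated for $n=2$ in~\cite{KP}, were not considered here.
Their classifying conditions are close to~\eqref{cc}, and we expect the same method to apply to them.

\end{document}
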